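# A short proof of the coherent categorification of the lowest two-sided cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawydiak categorified the based ring $J_0$ of the lowest two-sided cell, together with Lusztig's homomorphism $\phi_0$, by kernels satisfying a properness condition on their singular support. We show that a kernel satisfies this condition exactly when one restriction of it is coherent. His theorem then follows from dévissage, one Cartesian square and the classical description of $J_0$.

## 1. The theorem

We work over $\mathbb C$. Fibre products and functors are derived. A complex is *coherent* if it is bounded with coherent cohomology sheaves. We write $\mathrm{Coh}^L$ for the category of $L$-equivariant coherent complexes and $K^L$ for its Grothendieck group.

Let $G$ be a connected reductive group with maximal torus $T$, Weyl group $W$ and flag variety $X$. Let $\tilde{\mathcal N}=T^*X\to\mathfrak g$ be the Springer map, and put
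$$
\mathrm{St}=\tilde{\mathcal N}\times_{\mathfrak g}\tilde{\mathcal N},\qquad
Y=\tilde{\mathcal N}\times_{\mathfrak g}\{0\},\qquad
\iota\colon Y\times Y=\mathrm{St}\times_{\mathfrak g}\{0\}\longrightarrow \mathrm{St}.
$$
The group $\mathbb G=G\times\mathbb G_m$ acts on these spaces, with $\mathbb G_m$ scaling $\mathfrak g$ and acting trivially on $X$.

Let $i\colon X\to Y$ be the inclusion of the classical truncation and $p\colon Y\to X$ the projection, so that $pi=\mathrm{id}$. We have $\mathcal O_Y=\mathrm{Sym}_{\mathcal O_X}(\mathcal E[1])$, where $\mathcal E$ has fibre $(\mathfrak g/\mathfrak n)^*\cong\mathfrak b$. The total space of $\mathcal E$ is $\tilde{\mathfrak g}$. A coherent complex $F$ on $Y\times Y$ has a singular support $\mathrm{SS}(F)\subset\tilde{\mathfrak g}\times\tilde{\mathfrak g}$, whose definition is recalled in §2.

For $L=G$ or $\mathbb G$, define the full subcategory
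$$
\mathcal J^L=\{F\in \mathrm{Coh}^L(Y\times Y):\ \mathrm{pr}_1\colon \mathrm{SS}(F)\to\tilde{\mathfrak g}\text{ is proper}\}.
$$
In [D], the objects $Y,X,\iota,\mathcal J^G,\mathcal J^{\mathbb G}$ are called $\mathcal B,\mathcal B^\heartsuit,i_{\mathrm{der}},\mathcal J_0,\mathcal J_{0\mathcal A}$. Put
$$
F^\circ=(1\times i)^*F\quad\text{on }Y\times X,\qquad\qquad \Phi(F)=(p\times1)_*F^\circ\quad\text{on }X\times X .
$$

Let $H$ be the affine Hecke algebra over $\mathcal A=\mathbb Z[v^{\pm1}]$. Let $\mathbf c_0$ be the lowest two-sided cell, $J_0=\bigoplus_{w\in\mathbf c_0}\mathbb Zt_w$ its based ring, and $\phi_0\colon H\to J_0\otimes\mathcal A$ Lusztig's homomorphism. The standard isomorphisms $\Theta\colon H\to K^{\mathbb G}(\mathrm{St})$ and $\sigma\colon J_0\to K^G(X\times X)$ are recalled in §4.

**Theorem** (Dawydiak [D, Theorem 1]). *Let $L=G$ or $\mathbb G$.*

1. *$\mathcal J^L$ is a triangulated subcategory of $\mathrm{Coh}^L(Y\times Y)$ and is monoidal under convolution. Pullback is a monoidal functor $\iota^*\colon\mathrm{Coh}^L(\mathrm{St})\to\mathcal J^L$.*
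2. *$\Phi$ induces a ring homomorphism $K_0(\mathcal J^L)\to K^L(X\times X)$. The composite $\psi=\Phi\iota^*\Theta$ is conjugate to $\phi_0$: there is a unit $a\in K^{\mathbb G}(X\times X)$ with $\psi(h)=a\,\sigma(\phi_0(h))\,a^{-1}$ for all $h\in H$.*
3. *If $G$ has universal cover $\mathrm{SL}_2$ or $\mathrm{SL}_3$, there are objects $\mathbf t_w\in\mathcal J^G$, for $w\in\mathbf c_0$, with $\Phi[\mathbf t_w]=\sigma(t_w)$ and*
$$
\mathbf t_w\star\mathbf t_x\cong\bigoplus_z\mathbf t_z^{\oplus\gamma_{w,x,z^{-1}}},\qquad\text{where }\ t_wt_x=\sum_z\gamma_{w,x,z^{-1}}t_z .
$$
4. *$\mathcal J^G$ acts by convolution on $\mathrm{Coh}^T(Y)$ and on $\mathrm{Coh}^G(Y\times Y)$. The same holds with $\mathbb G_m$-equivariance added throughout.*

### Previous work and what is new

The only earlier proof I know is the one in [D]. Propp [P] categorifies the whole asymptotic algebra by a different construction, and recovers Lusztig's homomorphism through categorical traces. Bezrukavnikov, Karpov and Krylov [BKK] realize that algebra in $K$-theory.

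The new ingredient here is the equivalence
$$
F\in\mathcal J^L\iff F^\circ\text{ is coherent},
$$
which has an elementary proof (Lemma 1). The forward implication appears in [D], where it is deduced from [AG] in order to define $\Phi$. The converse allows us to drop singular support from the rest of the argument. The proof becomes simpler in three ways.

- **The category.** The proof in [D] estimates singular supports under tensor product, pushforward and two pullbacks. It uses the functoriality theorems of Arinkin and Gaitsgory [AG, §§7–8] and Chen and Dhillon's computation of $\mathrm{Sing}(\mathrm{St})$ [CD]. We need none of these.
- **The map $\Phi$.** One projection formula, (3.1) below, gives closure under convolution, both actions, and the multiplicativity of $\Phi$ on all objects.
- **The comparison with $\phi_0$.** The proof in [D] computes with dg modules generator by generator, reduces to $\mathrm{SL}_2$, and then invokes Xi's comparison theorem [X2]. Here the square that proves (1) also removes the derived structure, and we then only have to evaluate the generators on the single vector $[\mathcal O_X]$. The idea of comparing two descriptions of the module $HC_{w_0}$ is Xi's, but we do not use his comparison theorem.

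The objects in (3) are Dawydiak's, and we supply the weight computation that [D] omits. The principle that kernels of finite Tor-dimension over the source are those that preserve coherence is due to Ben-Zvi, Nadler and Preygel [BNP]. We prove the easy case we need. The algebra in §2 follows the standard methods of Koszul duality [BGG] and support varieties [AB].

We use base change, the projection formula and the resulting formalism of convolution of quasi-coherent kernels [BFN]. The other inputs are Borel–Weil–Bott and the classical facts listed in §4.

## 2. The criterion

We first recall the definition of singular support used in [D]. Let $\operatorname{Spec}A\subset X\times X$ be an affine open set on which both pullbacks of $\mathcal E$ are trivial. Over it, a coherent $F$ is a dg module $N$ over $A\otimes\Lambda_1\otimes\Lambda_2$, where $\Lambda_1,\Lambda_2$ are exterior algebras on generators $\epsilon_j$ of degree $-1$. The cohomology $\mathrm H^*(N)$ is finite (that is, finitely generated) over $A$. By truncating, we may take $N$ to be bounded.

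Let $S_1,S_2$ be the polynomial algebras on the dual generators $\xi_j$, of degree $2$. The Koszul resolution of $\mathbb C$ gives
$$
N^!:=\mathrm{RHom}_{\Lambda_1\otimes\Lambda_2}(\mathbb C,N)=\Big(S_1\otimes S_2\otimes N,\ d_N+\sum_j\xi_j\epsilon_j\Big).
$$
Over our open set, $\mathrm{SS}(F)$ is the support of $\mathrm H^*(N^!)$ in $\operatorname{Spec}(A\otimes S_1\otimes S_2)$.

**Lemma 1.** *Let $F$ be coherent on $Y\times Y$. Then $\mathrm{pr}_1\colon\mathrm{SS}(F)\to\tilde{\mathfrak g}$ is proper if and only if $F^\circ$ is coherent.*

*Proof.* We use two observations.

(a) *Let $D$ be a commutative Noetherian ring graded in even degrees $\ge0$, and let $\xi$ be a variable of degree $2$. Let $Q$ be a bounded below dg $D[\xi]$-module on which $\xi$ is injective. Then $\mathrm H^*(Q)$ is finite over $D[\xi]$ if and only if $\mathrm H^*(Q/\xi Q)$ is finite over $D$.*

The long exact sequence gives, up to a shift in the last term,
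$$
0\to \mathrm H^*(Q)/\xi\,\mathrm H^*(Q)\to \mathrm H^*(Q/\xi Q)\to\ker\big(\xi\mid \mathrm H^*(Q)\big)\to0 .
$$
If $\mathrm H^*(Q)$ is finite over $D[\xi]$, both outer terms are finite over $D$. The converse follows by applying the graded Nakayama lemma to the first term.

(b) *Let $N$ be a bounded dg module over $\Lambda=\Lambda_2$. Then $\mathrm{Tor}^\Lambda(\mathbb C,N)$ is bounded if and only if $\mathrm{Ext}_\Lambda(\mathbb C,N)$ is bounded.*

Suppose Tor is bounded. Filter the minimal semifree resolution of $N$ by the degrees of its generators. This filtration is finite, and its quotients are shifts of modules $\Lambda\otimes V$ with $V$ a vector space. Since $\Lambda$ is self-dual up to shift, $\mathrm{Ext}_\Lambda(\mathbb C,\Lambda\otimes V)$ is a shift of $V$. Hence Ext is bounded. For the converse, apply this to the graded dual $N^*$. The Koszul resolution gives
$$
\mathrm{Tor}^\Lambda(\mathbb C,N^*)=\mathrm{Ext}_\Lambda(\mathbb C,N)^*,\qquad \mathrm{Ext}_\Lambda(\mathbb C,N^*)=\mathrm{Tor}^\Lambda(\mathbb C,N)^* .
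$$

Now apply (a) to all the variables $\xi_j$ in turn. This shows that $\mathrm H^*(N^!)$ is finite over $A\otimes S_1\otimes S_2$.

Since $X$ is proper, $\mathrm{SS}(F)\to\tilde{\mathfrak g}$ is proper exactly when the affine map $\mathrm{SS}(F)\to\tilde{\mathfrak g}\times X$ is proper, that is, finite. This means that the first of the following conditions holds on every chart:
$$
\begin{aligned}
\mathrm H^*(N^!)\text{ is finite over }A\otimes S_1
&\iff \mathrm{Ext}_{\Lambda_2}(\mathbb C,N)\text{ is finite over }A\\
&\iff \mathrm{Tor}^{\Lambda_2}(\mathbb C,N)\text{ is finite over }A .
\end{aligned}
$$
The first equivalence is (a), applied to the variables of $S_1$. The second is (b), because Ext and Tor are finite over $A$ in each degree. Finally, $\mathrm{Tor}^{\Lambda_2}(\mathbb C,N)$ is the cohomology of $F^\circ$ on the chart. ∎

## 3. Parts (1) and (4), and the homomorphism $\Phi$

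Convolution of kernels is $F\star E=\mathrm{pr}_{13*}(\mathrm{pr}_{12}^*F\otimes \mathrm{pr}_{23}^*E)$. It is associative and unital on equivariant quasi-coherent complexes. So the issue is coherence, which can be tested after forgetting equivariance. We use the following fact three times.

$(*)$ *Pullback along any base change of a closed embedding of smooth varieties preserves coherence.*

Indeed, such a pullback is locally the tensor product with a finite Koszul complex.

**Lemma 2.** *Let $F\in\mathcal J^L$, and let $Z$ be a point, $X$ or $Y$. Then $F\star-$ preserves coherent complexes on $Y\times Z$.*

*Proof.* A coherent complex is a finite iterated extension of shifts of its cohomology sheaves, and these are pushed forward from the classical truncation. So it suffices to treat $(i\times1)_*E$ with $E$ coherent on $X\times Z$. Base change and the projection formula give
$$
F\star(i\times1)_*E\cong F^\circ\star E, \tag{3.1}
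$$
where the convolution on the right is over $X$.

By Lemma 1, $F^\circ\boxtimes E$ is coherent on $Y\times X\times X\times Z$. To obtain $F^\circ\star E$, we restrict it to the diagonal of $X\times X$ and push forward along $X$. The first operation preserves coherence by $(*)$, and the second because $X$ is projective. ∎

**The category and its actions.** The functor $F\mapsto F^\circ$ is exact, so $\mathcal J^L$ is triangulated by Lemma 1. It contains the unit $\Delta_*\mathcal O_Y$, because $(\Delta_*\mathcal O_Y)^\circ=(i,1)_*\mathcal O_X$.

Let $F,F'\in\mathcal J^L$. By Lemma 2, both $F\star F'$ and $(F\star F')^\circ\cong F\star F'^\circ$ are coherent. Hence $F\star F'\in\mathcal J^L$, and $\mathcal J^L$ is monoidal. Lemma 2 with $Z=\mathrm{pt}$ and $Z=Y$ now proves (4).

**The functor $\iota^*$.** Convolution on $\mathrm{St}$, with its unit and associativity, is built from tensor products, pullbacks and pushforwards on the fibre powers of $\tilde{\mathcal N}$ over $\mathfrak g$. Base change along $\{0\}\to\mathfrak g$ commutes with these operations and turns those fibre powers into the powers of $Y$. So $\iota^*$ is monoidal. It preserves coherence by $(*)$.

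Let $j\colon X\times X\to X\times\tilde{\mathcal N}$ be the zero section. Let $r\colon\mathrm{St}\to X\times\tilde{\mathcal N}$ be the map that projects the first factor to $X$. The zero section $X\subset\tilde{\mathcal N}$ maps to $0\in\mathfrak g$, so $\tilde{\mathcal N}\times_{\mathfrak g}X=Y\times X$. In other words, the square
$$
\begin{array}{ccc}
Y\times X&\xrightarrow{\ \iota\circ(1\times i)\ }&\mathrm{St}\\
{\scriptstyle p\times1}\big\downarrow&&\big\downarrow{\scriptstyle r}\\
X\times X&\xrightarrow{\qquad j\qquad}&X\times\tilde{\mathcal N}
\end{array}
$$
is Cartesian. By $(*)$, the complex $(\iota^*E)^\circ$ is coherent for every $E\in\mathrm{Coh}^L(\mathrm{St})$. Thus $\iota^*E\in\mathcal J^L$, which proves (1).

Base change in the same square gives
$$
\Phi(\iota^*E)\cong j^*r_*E. \tag{3.2}
$$

**$\Phi$ is a ring homomorphism.** By Lemma 1, $\Phi$ is an exact functor $\mathcal J^L\to\mathrm{Coh}^L(X\times X)$. It sends $\Delta_*\mathcal O_Y$ to $\Delta_*\mathcal O_X$.

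Let $F,F'\in\mathcal J^L$. The complexes $F'^\circ$ and $(i\times1)_*\Phi(F')$ have the same equivariant cohomology sheaves, hence the same class in $K^L(Y\times X)$. By Lemma 2, $F\star-$ acts on this group. So (3.1) gives
$$
[(F\star F')^\circ]=[F\star F'^\circ]=[F\star(i\times1)_*\Phi(F')]=[F^\circ\star\Phi(F')].
$$
Applying $(p\times1)_*$ yields $\Phi[F\star F']=\Phi[F]\star\Phi[F']$.

## 4. Classical facts about $H$ and $J_0$

Assume first that $G$ is the product of a simply connected semisimple group and a torus. Let $P$ be the character lattice of $T$. Write $X=G/B$, with the roots of $B$ negative, and put $\mathcal O(\lambda)=G\times^B\mathbb C_\lambda$. Let $V_\chi$ be the irreducible representation of highest weight $\chi$.

The algebra $H$ is the Hecke algebra of $W\ltimes P$, with $q=v^2$ and $(T_s+1)(T_s-q)=0$. We write $\tau_\lambda$ for translation by $\lambda$. The length function satisfies $\ell(f\tau_\lambda)=\ell(f)+\ell(\tau_\lambda)$ for $f\in W$ and dominant $\lambda$.

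We use the Kazhdan–Lusztig basis $C_w$ with $C_s=v^{-1}(T_s+1)$. The other sign convention is treated in §7. If $C_wC_x=\sum_z h_{w,x,z}C_z$, then $\phi_0(C_w)=\sum_{d,z} h_{w,d,z}t_z$, where $d,z\in\mathbf c_0$ and $d$ runs over the distinguished involutions.

As in [D], the Bernstein elements are determined by $\theta_{\lambda+\mu}=\theta_\lambda\theta_\mu$ and by $\theta_\lambda=v^{-\ell(\tau_\lambda)}T_{\tau_\lambda}$ for antidominant $\lambda$. The elements $\theta_\lambda T_f$, for $\lambda\in P$ and $f\in W$, form a basis of $H$. The elements $S_\chi=\sum_\lambda\dim V_\chi(\lambda)\,\theta_\lambda$ are central. (Several of our references use dominant $\lambda$ instead. Conjugation by $T_{w_0}$ takes their $\theta_\lambda$ to our $\theta_{w_0\lambda}$, so the $S_\chi$ are the same.)

Identify $R(\mathbb G_m)$ with $\mathcal A$, and let $\mathbb G_m$ act on $\mathfrak g^*$ by the character $q^{-1}$. Put $R=R(\mathbb G)$ and $M=K^{\mathbb G}(X)$. Then $M$ has $\mathcal A$-basis $[\mathcal O(\lambda)]$, and $H$ is an $R$-algebra through $[V_\chi]\mapsto S_\chi$.

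**(A)** (Kazhdan–Lusztig and Ginzburg; [CG, Theorem 7.2.5 and §7.6].) There is an $\mathcal A$-algebra isomorphism $\Theta\colon H\to K^{\mathbb G}(\mathrm{St})$ with
$$
\Theta(\theta_\lambda)=[\Delta_*\mathcal O_{\tilde{\mathcal N}}(\lambda)],\qquad \Theta(T_s+1)=-q[\mathcal Q_s]\quad(s\in W\text{ simple}).
$$
Here $X_s\subset X\times X$ is the variety of pairs of Borel subalgebras lying in a common minimal parabolic $\mathfrak p$ of type $s$. Let $\Omega_s$ be the relative cotangent bundle of the $\mathbb P^1$-bundle $\mathrm{pr}_1\colon X_s\to X$. Let $Z_s\subset\mathrm{St}$ be the vector bundle over $X_s$ whose fibre is the nilradical of $\mathfrak p$. Then $\mathcal Q_s$ is the pullback of $\Omega_s$ to $Z_s$.

The book [CG] uses the classical Steinberg variety, which gives the same ring. The groups agree by dévissage. The products agree because, by base change, pushforward to $\tilde{\mathcal N}\times\tilde{\mathcal N}$ takes convolution on $\mathrm{St}$ to the convolution of kernels used there.

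**(B)** (Steinberg [St]; [KL, Proposition 1.6].) For $f\in W$, put
$$
x_f=f^{-1}\Big(\sum_{\alpha\text{ simple},\ f^{-1}\alpha<0}\varpi_\alpha\Big).
$$
The classes $[\mathcal O(x_f)]$ form an $R(G)$-basis of $K^G(X)$. The pairing $[\mathrm R\Gamma(X,-\otimes-)]$ is perfect, and $K^G(X\times X)=K^G(X)\otimes_{R(G)}K^G(X)$. Hence convolution identifies $K^{\mathbb G}(X\times X)$ with $\mathrm{End}_R(M)$. We write $(e_f)$ for the basis dual to $([\mathcal O(x_f)])$.

**(C)** (Shi [Sh], Lusztig [L1] and Xi [X1, Theorems 1.10 and 2.9]; see also [X2, §1.4].) Each element of $\mathbf c_0$ is uniquely of the form
$$
(f,\chi,g):=(f\tau_{x_f})^{-1}\,w_0\tau_\chi\,(g\tau_{x_g}),\qquad f,g\in W,\quad\chi\text{ dominant},
$$
and
$$
t_{(f,\chi,g)}\,t_{(f',\chi',g')}=\delta_{g,f'}\sum_\nu\,[V_\chi\otimes V_{\chi'}:V_\nu]\;t_{(f,\nu,g')} .
$$
The elements $C_{(f,\chi,1)}$ form an $\mathcal A$-basis of $HC_{w_0}$, and $C_{(f,\chi,1)}=S_\chi C_{(f,0,1)}$. These results are stated for simple groups and extend factor by factor.

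**(D)** (Lusztig [L2, §2.4].) The $C_w$ with $w\in\mathbf c_0$ span a two-sided ideal of $H$. The $\mathcal A$-linear map $\kappa\colon C_w\mapsto t_w$ on this ideal satisfies $\kappa(hm)=\phi_0(h)\kappa(m)$ for all $h\in H$.

By (B) and (C), the formula
$$
\sigma(t_{(f,\chi,g)})=[V_\chi]\;e_f\boxtimes[\mathcal O(x_g)]
$$
defines a ring isomorphism $J_0\to K^G(X\times X)$, since the right side is $[V_\chi]$ times the matrix unit $e_g\mapsto e_f$. This is Xi's isomorphism, normalized as in [N]. We extend it $\mathcal A$-linearly. For simply connected $G$, one may also interchange the two dual bases, as in the formula for $\mathbf t_w$ in [D]. The proofs below are symmetric in them.

**General $G$.** Choose a finite central cover $\tilde G\to G$ of the above form, with character lattice $\tilde P\supset P$. Its kernel acts trivially on all our spaces. So $\tilde G$-equivariant sheaves are graded by $\tilde P/P$, and the $G$-equivariant ones are those of degree $0$.

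Give $T_w$, $C_w$ and $t_w$ the degree $\lambda+P$ when $w\in W\tau_\lambda$. The algebras $H$ and $J_0$ for $G$ are the degree $0$ parts of those for $\tilde G$. The maps $\Theta$, $\psi$ and $\phi_0$ preserve degrees. So does $\sigma$, because $e_f$ has degree $-x_f$. Their restrictions to degree $0$ are the corresponding maps for $G$. For $\sigma$, this is Nie's construction [N].

## 5. The conjugacy in part (2)

We work first with the cover $\tilde G$. Put $C=C_{w_0}=v^{-\ell(w_0)}\sum_{f\in W}T_f$. By (B), both $\psi$ and $\sigma\phi_0$ are actions of $H$ on $M$. We identify each of them, $R$-linearly, with the module $HC$.

**The action $\psi$.** We compute with (3.2). The map $r$ embeds the diagonal $\tilde{\mathcal N}\subset\mathrm{St}$ as the preimage in $X\times\tilde{\mathcal N}$ of the diagonal of $X\times X$. Hence $\psi(\theta_\lambda)=[\Delta_*\mathcal O(\lambda)]$, which acts on $M$ as multiplication by $[\mathcal O(\lambda)]$. In particular, $\psi(S_\chi)$ is multiplication by $[V_\chi]$.

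The map $r$ embeds $Z_s$ in the preimage of $X_s$ as a subbundle of corank one, with quotient $\Omega_s$. Its ideal sheaf there is therefore the pullback of $q^{-1}\Omega_s^{-1}$. So $r_*\mathcal Q_s$ has a two-term resolution by the pullbacks of $q^{-1}\mathcal O_{X_s}$ and $\Omega_s$. Restricting to the zero section gives
$$
\psi(T_s+1)=-q\big([\Omega_s]-q^{-1}[\mathcal O_{X_s}]\big)=[\mathcal O_{X_s}]-q[\Omega_s].
$$
On the $\mathbb P^1$-bundle $X_s\to X$, we have $\mathrm{pr}_{1*}\mathcal O_{X_s}=\mathcal O_X$ and $\mathrm{pr}_{1*}\Omega_s=\mathcal O_X[-1]$. Thus
$$
\psi(T_s)[\mathcal O_X]=q[\mathcal O_X].
$$

The module $HC$ has basis $\theta_\lambda C$ and is induced from the character $T_s\mapsto q$ of the finite Hecke algebra. So there is a well-defined map
$$
\eta\colon HC\to M,\qquad hC\mapsto\psi(h)[\mathcal O_X].
$$
It sends the basis $\theta_\lambda C$ to the basis $[\mathcal O(\lambda)]$, so it is bijective. It satisfies $\eta(hm)=\psi(h)\eta(m)$, and taking $h=S_\chi$ shows that it is $R$-linear.

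**The action $\sigma\phi_0$.** Define
$$
\beta\colon HC\to M,\qquad \beta(m)=\sigma(\kappa(m))\,e_1 .
$$
Then $\beta(C_{(f,\chi,1)})=[V_\chi]e_f$, so $\beta$ is an $R$-linear bijection by (C). By (D), it satisfies $\beta(hm)=\sigma(\phi_0(h))\beta(m)$.

**Conclusion.** The element $a=\eta\beta^{-1}$ is a unit of $\mathrm{End}_R(M)$, and $\psi(h)=a\,\sigma(\phi_0(h))\,a^{-1}$. The formulas for $\eta$ and $\beta$ on bases show that both preserve the $\tilde P/P$-grading. Hence $a^{\pm1}$ have degree $0$, so they lie in $K^{\mathbb G}(X\times X)$ for the original group $G$. This proves (2). ∎

## 6. Part (3)

Let $\tilde G=\mathrm{SL}_2$ or $\mathrm{SL}_3$. Following [D], put
$$
y_f=f^{-1}\rho-\rho-x_f,\qquad \mathcal F_f=\mathcal O(x_f),\qquad\mathcal G_f=\mathcal O(y_f)[\ell(f)].
$$
We claim that
$$
\mathrm R\Gamma(X,\mathcal F_g\otimes\mathcal G_f)=\begin{cases}\mathbb C&\text{if }f=g,\\0&\text{if }f\ne g.\end{cases}\tag{6.1}
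$$
For $f=g$, this is Borel–Weil–Bott, since $x_f+y_f+\rho=f^{-1}\rho$. For $f\neq g$, it suffices by the same theorem to check that $x_g+y_f+\rho$ is singular.

For $\mathrm{SL}_2$, both such weights are $0$. For $\mathrm{SL}_3$, order $W$ as $1,s_1,s_2,s_1s_2,s_2s_1,w_0$ and write $(m,n)$ for $m\varpi_1+n\varpi_2$. The table has rows $y_f+\rho$, columns $x_g$, and their sums as entries.
$$
\begin{array}{c|cccccc}
 &(0,0)&(-1,1)&(1,-1)&(0,-1)&(-1,0)&(-1,-1)\\\hline
(1,1)&\mathbf{(1,1)}&(0,2)&(2,0)&(1,0)&(0,1)&(0,0)\\
(0,1)&(0,1)&\mathbf{(-1,2)}&(1,0)&(0,0)&(-1,1)&(-1,0)\\
(1,0)&(1,0)&(0,1)&\mathbf{(2,-1)}&(1,-1)&(0,0)&(0,-1)\\
(1,-1)&(1,-1)&(0,0)&(2,-2)&\mathbf{(1,-2)}&(0,-1)&(0,-2)\\
(-1,1)&(-1,1)&(-2,2)&(0,0)&(-1,0)&\mathbf{(-2,1)}&(-2,0)\\
(0,0)&(0,0)&(-1,1)&(1,-1)&(0,-1)&(-1,0)&\mathbf{(-1,-1)}
\end{array}
$$
Every off-diagonal entry has $mn(m+n)=0$, so it is singular. This proves (6.1). In particular, $[\mathcal G_f]=e_f$.

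For $w=(f,\chi,g)$, define
$$
\mathbf t_w=V_\chi\otimes\big(i_*\mathcal G_f\boxtimes p^*\mathcal F_g\big).
$$
This complex is coherent. It has the same degree $\chi-x_f+x_g$ in $\tilde P/P$ as $w$, so it is $G$-equivariant whenever $w$ lies in the lowest cell for $G$.

Since $pi=\mathrm{id}$, we have $\mathbf t_w^\circ=V_\chi\otimes(i_*\mathcal G_f\boxtimes\mathcal F_g)$, which is coherent. Hence $\mathbf t_w\in\mathcal J^G$ by Lemma 1, and $\Phi[\mathbf t_w]=\sigma(t_w)$.

Finally, $p^*\mathcal F_g\otimes i_*\mathcal G_{f'}=i_*(\mathcal F_g\otimes\mathcal G_{f'})$, so
$$
\mathbf t_{(f,\chi,g)}\star\mathbf t_{(f',\chi',g')}\cong
\mathrm R\Gamma(X,\mathcal F_g\otimes\mathcal G_{f'})\otimes V_\chi\otimes V_{\chi'}\otimes\big(i_*\mathcal G_f\boxtimes p^*\mathcal F_{g'}\big).
$$
Apply (6.1) and decompose $V_\chi\otimes V_{\chi'}$ into irreducibles. The result is the multiplication rule in (C). This proves (3) and completes the proof of the theorem. ∎

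## 7. The other sign convention

The paper [D] displays the signed Kazhdan–Lusztig basis $C_w^-$, for which $C_s^-=v^{-1}T_s-v$. Its computations use the class $-v[\mathcal Q_s]$, which is our $\Theta(C_s)$.

The two bases are exchanged by the ring involution of $H$ that sends $v$ to $-v^{-1}$ and fixes every $v^{-\ell(w)}T_w$. This involution fixes the $\theta_\lambda$. So the theorem and its proof hold for the signed basis too, once $\Theta$ and the identification $R(\mathbb G_m)=\mathcal A$ are transported by it.

Suppose instead that one defines $\phi_0$ by the signed basis and leaves $\Theta$ unchanged. Working with $\tilde G$, the argument of §5 then identifies $\psi$ with $HC_{w_0}$ and $\sigma\phi_0$ with $HC^-_{w_0}$. If $W\neq1$, these modules are not isomorphic, since only the first maps onto the character $T_w\mapsto q^{\ell(w)}$. So the conventions must be matched for conjugacy over $R$ to hold.

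With unmatched conventions, conjugacy still holds over the fraction field of $R$. Right multiplication by $\theta_{2\rho}C^-_{w_0}$ is an $H$-linear map $HC_{w_0}\to HC^-_{w_0}$, and it is nonzero, as one sees at $v=1$. Both modules are free of rank one over the domain $\mathcal A[\theta_\lambda]$, so the map is injective. Both have rank $|W|$ over $R$, so it becomes an isomorphism over the fraction field.
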